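\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Inst}{\mathsf{Instant}}
\newcommand{\Round}{\mathsf{Round}}
\newcommand{\Walk}{\mathsf{Walk}}
\newcommand{\cL}{\mathcal{L}}

\title{Bounded-Degree Expanders in Peer-to-Peer Networks\\ with Arrivals and Departures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a basic rule for forming a peer-to-peer network whose nodes arrive and depart.
Each node keeps $d$ links to random other nodes, replaces a link when its target leaves, and refuses requests once it has $\Delta$ incoming links.
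Under churn, this rule was known to give expansion only when nodes leave in order of arrival, $d$ and $\Delta$ are large, and an oracle supplies uniform samples.
The extensions to Poisson churn and to non-uniform sampling were posed by Angileri, Clementi, Natale, Salvi and Ziccardi.
We settle both for every $d\ge2$ and $\Delta\ge d+1$.
If lost links are replaced immediately, the whole network is an expander with high probability under any oblivious sequence of arrivals and departures in which the size varies by a constant factor and the node ages have a bounded moment of some order $q>1$.
This covers Poisson arrivals with any lifetime distribution that has a finite $(2+\eta)$-th moment.
The conclusion fails for $d=1$ and for $q=1$.
If requests are sent in synchronous rounds, one round per arrival or departure, all but $O(\log n)$ of the $n$ nodes induce an expander.
The samples may be biased by a constant factor by an adaptive adversary.
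As a consequence, once the network is running, the oracle can be replaced by random walks of logarithmic length, and the network remains an expander for polynomially many steps without ever dropping a live link.
\end{abstract}

\section{Introduction}

Peer-to-peer networks support applications such as file sharing and cryptocurrencies.
Such a network should be an expander, so that messages spread quickly and failures do little harm.
It should also have bounded degree, so that no participant is overloaded.
Both properties must hold under \emph{churn}, the continual arrival and departure of nodes.

Many protocols achieve this by maintaining a global structure or by periodically rewiring the network~\cite{LS,DEX,APRRU}.
Deployed systems do much less.
A Bitcoin node, for example, keeps eight outgoing connections, looks for a replacement when it loses one, and limits its incoming connections (see~\cite{BCPTZ}).
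Becchetti et al.~\cite{BCNPT} modeled this behavior by the protocol RAES (``request a link, then accept if enough space'').
They proved expansion for a static set of nodes and asked what happens in a dynamic one.

Becchetti et al.~\cite{BCPTZ} then proved expansion under churn when every request is accepted.
They treated \emph{streaming} churn, where nodes leave in order of arrival, and \emph{Poisson} churn with exponential lifetimes.
Degrees are unbounded in their model, and they asked for a natural random dynamics with bounded degrees.
Angileri et al.~\cite{ACNSZ} gave one for streaming churn, by analyzing RAES with sufficiently large degree parameters.
They left open the case of Poisson churn, and the case where the \emph{link manager}, the oracle that supplies random nodes, is not uniform~\cite[Section~8]{ACNSZ}.

This paper answers both questions.
The answer holds for the smallest possible degrees and for a class of churn sequences much larger than the Poisson model.

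\subsection{Our Contributions}

We obtain the following results.
\begin{itemize}
\item With $d\ge2$ outgoing links and at most $\Delta\ge d+1$ incoming links per node, the network is an expander under every oblivious churn sequence that satisfies two deterministic conditions, one on sizes and one on ages. The link manager may be biased by a constant factor.
\item After an initial phase, the link manager can be replaced by random walks on the network itself.
\item Neither the bound $d\ge 2$ nor the exponent in the age condition can be lowered.
\end{itemize}

\paragraph{Model}
An adversary fixes the sequence of arrivals and departures in advance.
We measure the age of a node by the number of departures it has seen, divided by the network size $n$.
A step of the sequence is \emph{regular} if the size has stayed within a constant factor of $n$ since the oldest node arrived, and the ages have a bounded $q$-th moment for some $q>1$.
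We consider three rules.
In $\Inst$, a node repeats its request until it is accepted, before the next arrival or departure.
In $\Round$, which is the rule of~\cite{ACNSZ}, requests are sent simultaneously and a rejected request waits for the next round.
In $\Walk$, the samples used by $\Inst$ come from random walks.

\paragraph{Theoretical Guarantee}
Table~\ref{tab} compares our results with the closest earlier ones.
For $\Inst$, the expander contains every node.
For $\Round$ this is impossible, since a newcomer can be isolated for a while~\cite{ACNSZ}.
There we obtain the same number of exceptional nodes as~\cite{ACNSZ}, now for all $d\ge2$ and $\Delta\ge d+1$, all regular churn, and biased sampling.
Our expansion constant is very small, and we have not tried to optimize it.

\begin{table}[t]
\centering\small
\caption{Expansion under churn. In our rows, $d\ge2$ and $\Delta\ge d+1$ are arbitrary, and $h$ is the number of arrivals and departures per round. The protocol of~\cite{Cru} also drops and resamples live links.}
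\label{tab}
\medskip
\begin{tabular}{lllll}
\toprule
 & Churn & Sampling & Degrees & Size of the expander\\
\midrule
\cite{BCPTZ} & streaming, exponential & uniform & unbounded & $n$\\
\cite{ACNSZ} & streaming & uniform & large constants & $n-O(\log n)$\\
\cite{Cru} & oblivious & uniform & constant & $n-o(n)$\\
\midrule
$\Inst$ & oblivious, regular & biased & at most $d+\Delta$ & $n$\\
$\Round$ & oblivious, regular & biased & at most $d+\Delta$ & $n-O(h\log n)$\\
$\Walk$ & oblivious, regular & random walks & at most $d+\Delta$ & $n$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Technical Highlights}
Requests and free slots form the two sides of a market, and where a request can be matched is determined by the pool of free slots.
This pool depends on the whole history, and we do not try to find its distribution.
We only use a balance inequality across a cut: a set of nodes offers more slots than it owns links, so a set that few links enter always has many free slots.

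To turn this into a statement about the final graph, we attach to each link a potential that depends on the number of departures still to come.
Links are placed one at a time, so suitable products of these potentials are supermartingales, however the degree cap correlates the links.
One product shows that small sets expand.
A second shows that the last links to find a lasting target cross every large sparse cut.
The second step replaces the union bound over all large sets, which is the step that calls for large degrees.

\subsection{Related Work}

\paragraph{Random Link Formation}
The closest work is that of Angileri et al.~\cite{ACNSZ}.
Their key lemma bounds the joint distribution of link targets by a product, for streaming churn and large $d$ and $\Delta$.
Our Lemma~\ref{lem:product} is an age-weighted extension of that bound, with a different proof.
Our Lemma~\ref{lem:balance} is a local form of their count of full nodes.
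Cruciani~\cite{Cru} announced that a variant of RAES with periodic refreshing keeps an expander on $n-o(n)$ nodes under heavy oblivious churn, and argued that refreshing is needed against an unrestricted adversary.
Our results show that a bound on ages can take its place.
Near-uniform sampling on a static host graph is studied in~\cite{Hosts}.

Our treatment of small sets follows the usual first-moment argument for random $d$-out graphs~\cite{FF}.
Joining a few large pieces by a last batch of random edges is the sprinkling method from percolation~\cite{AKS,ABS}.
Here the last batch is defined by a stopping time, its edges are dependent, and their possible targets may be full.

\paragraph{Designed Overlay Protocols}
Pandurangan et al.~\cite{PRU} keep bounded degree and logarithmic diameter under Poisson churn with the help of a central cache.
Random walks are used to maintain unions of Hamilton cycles in~\cite{LS}, to circulate tokens for newcomers in~\cite{CKR}, and to repair a deterministic expander against an adaptive adversary in~\cite{DEX}.
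Augustine et al.~\cite{APRRU} tolerate heavy oblivious churn by refreshing links, and Gupta and Pandurangan~\cite{GP} tolerate Byzantine nodes under Poisson churn.
These protocols handle some adversaries that we do not.
Sampling by random walks is their idea.
What we add is that it suffices for the plain request-and-accept rule, with no further maintenance.

\subsection{Organization}
Section~\ref{sec:model} defines the model, and Section~\ref{sec:main} states the results.
Section~\ref{sec:overview} outlines the proof of the main theorem, which is given in Section~\ref{sec:proof}.
Section~\ref{sec:rules} applies it to the three rules.
Section~\ref{sec:nec} proves the negative results, and Section~\ref{sec:concl} concludes.
Appendix~\ref{app} verifies that Poisson churn is regular.

\section{Model Definition}\label{sec:model}

Throughout, $d\ge2$ and $\Delta\ge d+1$ are fixed integers, unless stated otherwise.

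\paragraph{Churn}
A \emph{schedule} is a sequence of \emph{steps}, starting from the empty network.
Each step is the arrival of a new node or the departure of a present node.
Let $V_t$ be the set of nodes present after step $t$.
The schedule is \emph{oblivious}: it is fixed in advance, or is random and independent of the protocol, in which case we condition on it.

\begin{definition}[Regular step]
Let $n=|V_t|$, and let $t_0$ be the step at which the oldest node of $V_t$ arrived.
The \emph{age} $a(u)$ of $u\in V_t$ is $1/n$ times the number of departures after the arrival of $u$, up to and including step $t$.
Step $t$ is \emph{$(K,q)$-regular} if
\begin{itemize}
\item[(R1)] $n/K\le |V_i|\le Kn$ for all $t_0\le i\le t$, and
\item[(R2)] $\sum_{u\in V_t}(1+a(u))^q\le Kn$.
\end{itemize}
\end{definition}

In \emph{streaming churn}, $n$ nodes arrive, and afterwards each arrival is paired with the departure of the oldest node.
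After $2n$ arrivals all ages are at most $1$, and the step that ends each pair is $(2^d,d)$-regular.

In \emph{Poisson churn} with integer parameter $N$, nodes arrive from time $0$ on as a Poisson process of rate $N$.
Their lifetimes are independent copies of a positive random variable $L$ with $\E L=1$.

\paragraph{Links}
Each node \emph{owns} $d$ links.
At any moment a link is either \emph{pending} or \emph{points to} a present node other than its owner, called its \emph{target}.
A node to which $\Delta$ links point is \emph{full}.
The links of an arriving node are pending.
When a node departs, its own links vanish and the links pointing to it become pending.
A \emph{placement} gives one pending link a target that is not full.
Links change in no other way.

Let $G_t$ be the undirected multigraph on $V_t$ formed by the non-pending links just before step $t+1$.
Its maximum degree is at most $d+\Delta$.
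A multigraph is an \emph{$\alpha$-expander} if every set $S$ with at most half of the vertices has at least $\alpha|S|$ edges to its complement.

\paragraph{Fair Rules}
An execution is a sequence of \emph{moves}, each of which is the next step of the schedule or a placement.
A \emph{rule} decides which move comes next, and chooses the target of each placement.
It may be randomized and may depend on the schedule and on the past.
The \emph{history} at a placement consists of everything revealed before the target is drawn, including which link is being placed.

\begin{definition}[Fair rule]\label{def:fair}
Consider the placement of a link when $m$ nodes are present.
Let every other pending link \emph{claim} at most one present node.
The \emph{load} of a node is the number of links that point to it or claim it.
A distribution $\mu$ on the present nodes is \emph{$\kappa$-fair} if, for some choice of claims,
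\begin{itemize}
\item[(F1)] $\mu(v)\le\kappa/m$ for every node $v$, and
\item[(F2)] $\mu(v)\ge 1/(\kappa m)$ for all but at most $d$ of the nodes $v$ with load less than $\Delta$.
\end{itemize}
A rule is \emph{$\kappa$-fair} if, at every placement with $m\ge 2d(d+1)$, the law of the target given the history is a mixture of $\kappa$-fair distributions.
It is \emph{simple} if two links of the same owner never have the same target.
\end{definition}

Claims are needed only for simultaneous requests, and can be ignored on a first reading.

\paragraph{Instant, Round and Walk Rules}
A \emph{link manager of bias $b$} answers a request with a random present node.
Each node other than the requester is returned with probability between $1/(bm)$ and $b/m$, where $m$ nodes are present.
Within these limits the distribution may depend on the past in any way.
An answer equal to the requester counts as a rejection.
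A uniform manager has bias at most $2$.

\begin{description}
\item[$\Inst$:] After each step, the pending links are handled one at a time.
The owner queries the manager until it obtains an \emph{eligible} node, and places the link there.
A node is eligible if it is not full, is not the owner, and is not already a target of the owner.
If there is no such node, the link waits for the next step.

\item[$\Round$:] Requests are sent in rounds, which take place between steps.
In a round, every pending link sends a request to a node supplied by the manager, independently given the past.
A node accepts all of its requests if its in-degree then stays at most $\Delta$, and otherwise rejects them all.
Rejected links stay pending.

\item[$\Walk$:] This is $\Inst$ with each query answered by the endpoint of a fresh random walk of length $\ell$.
During step $t+1$, walks run on $G_t$ with the departing node, if any, removed.
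From a node, the walk crosses each incident edge with probability $1/(2(d+\Delta))$ and otherwise stays.
It starts at the owner of the link.
For a newcomer it starts at a contact node, which an adaptive adversary may choose.
\end{description}

\section{Main Results}\label{sec:main}

\subsection{Fair Rules}

Our main theorem applies to every fair rule.
It also allows a prescribed set of nodes to fail at once.

\begin{theorem}\label{thm:main}
Fix $\kappa,K\ge1$, $1<q\le d$ and $0\le\zeta<1-1/q$.
There are constants $\alpha>0$ and $C$ with the following property.
Let $t$ be a $(K,q)$-regular step, let $n=|V_t|$, and fix $Z\subseteq V_t$ with $|Z|\le n^\zeta$.
Under any $\kappa$-fair rule that leaves no link pending in $G_t$,
\[
\Pr[\,G_t-Z\text{ is not an $\alpha$-expander}\,]\le C\,n^{-(q(1-\zeta)-1)\max\{1,\;s_0-|Z|\}},
\]
where $s_0=d+1$ if the rule is simple and $s_0=2$ otherwise.
\end{theorem}

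The theorem also bounds the flooding time.
Take $\zeta>0$, and let $Z$ consist of the nodes of $V_t$ among the next $\lfloor n^\zeta\rfloor$ to depart.
The links of $G_t-Z$ survive these departures, and a bounded-degree expander has diameter $O(\log n)$.
Hence a message flooded from any node of $V_t\setminus Z$ reaches all of $V_t\setminus Z$ in $O(\log n)$ hops, provided that at most $n^\zeta$ nodes depart meanwhile.

\subsection{Instant, Round and Walk Rules}

The first consequence answers the question on Poisson churn.

\begin{theorem}\label{thm:poisson}
Run $\Inst$ with a manager of constant bias under Poisson churn, where $\E L^{2+\eta}<\infty$ for some $\eta>0$.
There is $\alpha>0$ such that, for any time $T\ge\sqrt N$, the network at time $T$ is an $\alpha$-expander with probability $1-o(1)$ as $N\to\infty$.
If $L$ is exponential, this holds for any $T\ge C\log N$ with probability $1-O(N^{-(d^2-1)})$, where $C$ is a constant.
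\end{theorem}

The first statement includes Weibull and log-normal lifetimes, which fit measured session lengths better than exponential ones~\cite{SR}.

\begin{theorem}\label{thm:round}
Fix $b,K\ge1$ and $1<q\le d$.
There are constants $\alpha>0$ and $C$ with the following property.
Let $t$ be a $(K,q)$-regular step with $n=|V_t|$.
Run $\Round$ with a manager of bias $b$, with at least one round in every $h$ steps, where $1\le h\le n/\log^2n$.
With probability at least $1-Cn^{-2(q-1)}$, both of the following hold.
\begin{itemize}
\item[(i)] Every $S\subseteq V_t$ with $Ch\log n\le|S|\le n/2$ has at least $\alpha|S|$ edges to its complement in $G_t$.
\item[(ii)] $G_t$ has an induced $\alpha$-expander on at least $n-Ch\log n$ nodes.
\end{itemize}
\end{theorem}

For streaming churn, a uniform manager and $h=2$, this is the model of~\cite{ACNSZ}, and Theorem~\ref{thm:round} extends their expansion theorem to all $d\ge2$ and $\Delta\ge d+1$.
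By Lemma~\ref{lem:regular}, it applies under Poisson churn as well, with the probability of an irregular step added to the failure probability.

The next theorem removes the link manager.
The nodes only need to know a polynomial upper bound on the network size.

\begin{theorem}\label{thm:walk}
Fix $K\ge1$ and $1<q\le d$.
There are constants $\alpha>0$ and $C$ with the following property.
Suppose that every step $t$ with $t_1\le t\le t_2$ is $(K,q)$-regular and satisfies $n\le|V_t|\le\bar n$.
Run $\Inst$ with a uniform manager through step $t_1$, and $\Walk$ with $\ell\ge C\log\bar n$ afterwards.
Then all of $G_{t_1},\dots,G_{t_2}$ are $\alpha$-expanders with probability at least
\[
1-C(t_2-t_1+1)\,n^{-(q-1)d}.
\]
In particular, consider Poisson churn with exponential lifetimes, and switch to $\Walk$ at a time $T\ge C'\log N$, with $\ell\ge C'\log N$ and $C'$ a large constant.
For any $H\ge1$, the network is an expander with a fixed constant throughout $[T,T+H]$ with probability $1-O(HN^{1-d(d-1)})$.
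\end{theorem}

Thus two links per node sustain the network for $o(N)$ mean lifetimes, and eight links sustain it for $o(N^{55})$.

\subsection{Necessity of the Assumptions}

If $\Delta=d$ and all links are placed, then every node is full and a newcomer cannot place a link.
The other two thresholds are also sharp.

\begin{theorem}\label{thm:nec}
\begin{itemize}
\item[(i)] Let $d=1$, and fix $\Delta$ and $\alpha>0$. If $|V_t|$ is large enough, then $G_t$ is not an $\alpha$-expander.
\item[(ii)] For all $d\ge2$ and $\Delta\ge d+1$ there are $K$ and $c>0$ with the following property. For every large $n$, some schedule has a $(K,1)$-regular step $t$ with $|V_t|=n$ at which $\Inst$ with a uniform manager gives a disconnected $G_t$ with probability at least $c$.
\end{itemize}
\end{theorem}

\section{Expansion Analysis: Proof Overview}\label{sec:overview}

Fix the step $t$.
A link owned by a node of $V_t$ moves each time its target departs, until it \emph{settles} on a node of $V_t$.

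\paragraph{Small Sets}
With probability at least $1/2$, a placement either settles the link or holds it in place for $\Omega(n)$ departures.
So a link of a node of age $a$ is placed $O(1+a)$ times on average, and it settles in a given set $Y$ with probability $O((1+a)|Y|/n)$.
Lemma~\ref{lem:product} shows that these bounds multiply.
Since $d\ge2$ and $q>1$, a union bound then shows that all sets of at most $\varepsilon n$ nodes expand.

\paragraph{Large Sets}
We stop the execution when only about $\delta n$ links remain unsettled, and call these links \emph{late}.
Suppose that the final graph has a cut with two large sides and fewer than $\gamma n$ edges, where $\gamma\ll\delta$.
Delete the crossing edges from the graph of links already settled.
By small-set expansion, what remains has large components $A$ and $B$ on opposite sides.
There are few ways to choose the deleted edges and these two components.

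For each choice, we pair up late links whose owners lie in a common component.
A pair with one link settling in $A$ and the other in $B$ must contain a crossing edge.
The difficulty is that $A$ may be filled by nodes that will leave before step $t$.
We therefore apply the balance inequality to the union of $A$ and those nodes.
With constant probability, a placement either lands in $A$ or postpones the link by $\Omega(n)$ departures.
Only $O(n)$ departures remain, so each late link settles in $A$ with constant probability, and likewise for $B$.
A supermartingale turns this into an exponential bound that beats the number of choices.

\section{Lower Bounds on Expansion}\label{sec:proof}

This section proves Theorem~\ref{thm:main}.
Constants depend only on $d,\Delta,\kappa,K,q,\zeta$.
By enlarging $C$, we may assume that $n$ is large.

\subsection{Preliminaries}

We begin with the balance inequality, which holds at every moment of every execution.

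\begin{lemma}\label{lem:balance}
Let $U$ be a set of present nodes, and fix any claims.
If at most $x$ links owned outside $U$ point to or claim a node of $U$, then at least $(|U|-x)/(d+1)$ nodes of $U$ have load less than $\Delta$.
\end{lemma}

\begin{proof}
The total load on $U$ is at most $d|U|+x$.
Since $\Delta\ge d+1$, at most $(d|U|+x)/(d+1)$ nodes of $U$ have load $\Delta$ or more.
\end{proof}

Write $V=V_t$ and $G=G_t$, and end the execution when $G$ is formed.
The number of moves is bounded, since each step makes at most $\Delta$ links pending.
Nodes outside $V$ are \emph{transient}.
Let $\cL$ be the set of the $dn$ links owned by nodes of $V$, and let $u_j$ be the owner of $j\in\cL$.
A link of $\cL$ is \emph{settled} if it points to a node of $V$.
A settled link never moves again, and at the end every link of $\cL$ is settled.

Put $\lambda=\kappa K$.
Links of $\cL$ are placed only after step $t_0$.
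By (R1), at such a placement the bounds in (F1) and (F2) imply
\begin{equation}\label{eq:fair}
\mu(v)\le\lambda/n\qquad\text{and}\qquad\mu(v)\ge1/(\lambda n),
\end{equation}
respectively.
The inequalities we prove about a placement are linear in $\mu$, so it suffices to check them for one fair distribution rather than a mixture.

At any moment, let $r$ be the number of departures still to come, up to and including step $t$.
For an unsettled link $j\in\cL$, define its \emph{horizon} by
\[
r_j=\begin{cases}
\text{the number of departures after the arrival of }u_j&\text{if $u_j$ has not arrived},\\
r&\text{if $j$ is pending},\\
\text{the number of departures after that of }v&\text{if $j$ points to a transient node $v$},
\end{cases}
\]
where departures are again counted up to step $t$.
We use three immediate facts.
We always have $r_j\le r$.
A step of the schedule settles no link and increases no horizon.
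A placement changes the status and horizon of the placed link only.

\subsection{Joint Distribution of the Links}

For $u\in V$, let $w(u)=4\lambda^2(1+a(u))$, and let $W=(8\lambda^2)^qK$.
By (R2),
\begin{equation}\label{eq:W}
\sum_{u\in V}w(u)\le\sum_{u\in V}(2w(u))^q\le Wn.
\end{equation}

\begin{lemma}\label{lem:product}
Let $J\subseteq\cL$, and fix a set $Y_j\subseteq V$ for each $j\in J$. Then
\[
\Pr[\text{every $j\in J$ settles in }Y_j]\le\prod_{j\in J}\min\left\{1,\frac{w(u_j)|Y_j|}{n}\right\}.
\]
\end{lemma}

\begin{proof}
Removing links from $J$ only enlarges the event, so it suffices to prove the bound without the minimum.
Let $\theta_j=\lambda|Y_j|/n$ and $f(x)=2+4\lambda x/n$. Define
\[
\phi_j=\begin{cases}
1&\text{if $j$ is settled in }Y_j,\\
0&\text{if $j$ is settled outside }Y_j,\\
\theta_jf(r_j)&\text{if $j$ is unsettled}.
\end{cases}
\]
We show that $\prod_{j\in J}\phi_j$ is a supermartingale.
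Steps of the schedule increase no factor.
Consider a placement of $j\in J$.
It changes only $\phi_j$, whose current value is $\theta_jf(r)$.

Let $D$ be the set of present nodes among the next $\lfloor n/(2\lambda)\rfloor$ transient nodes to depart.
By~\eqref{eq:fair}, $\mu(D)\le1/2$ and $\mu(Y_j)\le\theta_j$.
If the target is in $D$, the new value of $\phi_j$ is at most $\theta_jf(r)$.
If it is another transient node, the horizon drops by at least $n/(2\lambda)$, so the new value is at most $\theta_j(f(r)-2)$.
This last quantity is nonnegative, so it also bounds the new value for a target in $V\setminus Y_j$.
Hence the expected new value is at most
\[
\mu(Y_j)+\theta_j(f(r)-2)+2\theta_j\mu(D)\le\theta_jf(r),
\]
as required.

Initially $r_j=a(u_j)n$, so $\phi_j=\theta_j(2+4\lambda a(u_j))\le w(u_j)|Y_j|/n$.
At the end, the product is the indicator of the event in the lemma.
\end{proof}

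\begin{lemma}\label{lem:cycles}
For any constant $\beta>0$, with probability $1-O(e^{-n})$ the links of $G$, directed from owner to target, contain at most $\beta n$ vertex-disjoint directed cycles.
\end{lemma}

\begin{proof}
Let $k_0=\lceil2/\beta\rceil$.
At most $\beta n/2$ disjoint cycles have length more than $k_0$.
A potential cycle of length $k$ is given by $k$ nodes in order and one link of each.
Give it the weight $\prod_u w(u)/n$, the product being over its nodes.
By~\eqref{eq:W}, the potential cycles of length at most $k_0$ have total weight at most $M=\sum_{k\le k_0}(dW)^k$, a constant.
Disjoint cycles use distinct links.
By Lemma~\ref{lem:product}, the probability that $i=\lceil\beta n/2\rceil$ disjoint such cycles are present is at most $M^i/i!=O(e^{-n})$.
\end{proof}

\subsection{Expansion of Small Sets}

Let $q'=q(1-\zeta)>1$, and define
\[
\alpha_0=\min\left\{\frac{q'-1}{2q'},\frac1{2d+2}\right\}.
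\]
Choose $0<\varepsilon<1/2$ such that $2eW\varepsilon^{(q'-1)/2}\le1/2$.

\begin{proposition}\label{prop:small}
Fix $Z\subseteq V$ with $|Z|\le n^\zeta$.
With probability $1-O(n^{-(q'-1)\max\{1,s_0-|Z|\}})$, every $S\subseteq V\setminus Z$ with $|S|\le\varepsilon n$ owns at least $\alpha_0|S|$ links that point outside $S\cup Z$.
\end{proposition}

\begin{proof}
Suppose that a set $S$ of size $s\ge1$ fails.
Then it has a subset $S'$ of size $s'=s-\lfloor\alpha_0s\rfloor\ge1$ all of whose links point into $S\cup Z$.
A node of $S'$ and its targets are at least $s_0$ distinct nodes, so $s\ge s_0-|Z|$.

We have $|S\cup Z|/n\le 2(s/n)^{1-\zeta}$.
Also $\min\{1,x\}^d\le x^q$ for $x\ge0$, because $q\le d$.
By Lemma~\ref{lem:product}, for fixed $S$ and $S'$, all links of $S'$ settle in $S\cup Z$ with probability at most
\[
\prod_{u\in S'}(2w(u))^q\,(s/n)^{q'}.
\]
Sum over $S'$ using~\eqref{eq:W}, and then over $S\setminus S'$.
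The probability that some set of size $s$ fails is at most
\begin{equation}\label{eq:size}
\frac{(Wn)^{s'}}{s'!}\cdot\frac{n^{s-s'}}{(s-s')!}\left(\frac sn\right)^{q's'}
\le(2eW)^s\left(\frac sn\right)^{q's'-s},
\end{equation}
where we used $s'!\,(s-s')!\ge s!/2^s\ge(s/(2e))^s$.

If $s\le2d+1$, then $s'=s$ and~\eqref{eq:size} is $O(n^{-(q'-1)s})$.
These terms are within the claimed bound, since $s\ge\max\{1,s_0-|Z|\}$.

If $2d+2\le s\le\varepsilon n$, we use $q's'-s\ge(q'-1-q'\alpha_0)s\ge(q'-1)s/2$.
Then~\eqref{eq:size} is at most $y_s^s$, where $y_s=2eW(s/n)^{(q'-1)/2}\le1/2$.
The sum of these terms is at most
\[
\sum_{s=2d+2}^{\lfloor \varepsilon n\rfloor}y_s^{2d+2}\,2^{2d+2-s}=O\big(n^{-(q'-1)(d+1)}\big).
\]
This is also within the bound, since $s_0\le d+1$.
\end{proof}

\subsection{Expansion of Large Sets}

\begin{proposition}\label{prop:large}
There is a constant $\gamma>0$ such that, with probability $1-O(n^{-(q'-1)s_0})$, every cut of $G$ with more than $\varepsilon n$ nodes on each side has at least $\gamma n$ edges.
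\end{proposition}

We first fix the constants. Let
\[
\delta=\frac{\alpha_0\varepsilon}8,\qquad c=\frac{\varepsilon}{12(d+1)},\qquad\rho=\frac c\lambda,\qquad p=\rho^{1+2K/c}.
\]
Then choose $0<\gamma\le\delta/4$ so small that
\begin{equation}\label{eq:gamma}
\gamma\ln(2ed/\gamma)\le p^2\delta/24.
\end{equation}

The number of unsettled links in $\cL$ falls from $dn$ to $0$, one at a time.
Let $\sigma$ be the first moment at which it equals $\lceil\delta n\rceil$.
Let $\Lambda$ be the set of links unsettled at $\sigma$, which we call \emph{late}.
Let $H$ be the multigraph on $V$ formed by the links settled at $\sigma$.
Then $H$ is a subgraph of $G$, and $G$ consists of $H$ and the late links.

A node that has not arrived at $\sigma$ owns $d$ late links, so at least $n/2$ nodes of $V$ have arrived.
Each of them has age at least $r/n$.
By (R2), it follows that
\begin{equation}\label{eq:r}
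r\le2Kn\quad\text{at }\sigma.
\end{equation}

A \emph{witness} is a triple $(F,A,B)$, where $F$ is a set of fewer than $\gamma n$ links of $H$, and $A,B$ are distinct components of $H-F$, each with more than $\varepsilon n/2$ nodes.
For large $n$, any set $F$ of fewer than $\gamma n$ links satisfies
\begin{equation}\label{eq:FL}
|F|+|\Lambda|\le2\delta n=\alpha_0\varepsilon n/4\le\varepsilon n/4.
\end{equation}
Given a witness, consider each component of $H-F$ in turn.
Group the late links that it owns into disjoint ordered pairs by a fixed rule, leaving at most one unpaired.
The witness is \emph{rich} if there are at least $\delta n/6$ pairs in total.
A pair $(j,j')$ is \emph{split} if $j$ settles in $A$ and $j'$ settles in $B$.
The witnesses and their pairs are determined at $\sigma$.

\begin{lemma}\label{lem:split}
Condition on the history at $\sigma$, and fix a rich witness.
The probability that fewer than $\gamma n$ of its pairs are split is at most $2^{\gamma n}e^{-p^2\delta n/12}$.
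\end{lemma}

\begin{proof}
Let $X\in\{A,B\}$.
Every node of $X$ is incident to a link of $H$, so it is present from $\sigma$ on.
Consider a placement of a late link after $\sigma$, with a fair distribution $\mu$ and its claims.
Let $U$ be the union of $X$ and the present transient nodes.

A link owned by a present node outside $U$ is owned by a node of $V\setminus X$.
If it is in neither $F$ nor $\Lambda$, then it belongs to $H-F$, so it points to $V\setminus X$ and makes no claim.
By Lemma~\ref{lem:balance} and~\eqref{eq:FL}, the number of nodes of $U$ with load less than $\Delta$ is therefore at least
\[
\frac{|U|-|F|-|\Lambda|}{d+1}\ge\frac{\varepsilon n}{4(d+1)}=3cn.
\]
Discard the at most $d$ exceptions in (F2), and the next $\lfloor cn\rfloor$ nodes to depart before the end of the execution.
At least $cn$ nodes remain.
By~\eqref{eq:fair}, we obtain the following.
\begin{itemize}
\item[$(*)$] With probability at least $\rho$, the placed link either settles in $X$ or gets a horizon of at most $r-cn$.
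\end{itemize}

For each pair $(j,j')$, put $X_j=A$ and $X_{j'}=B$.
Let $g(x)=\rho^{1+x/(cn)}$, and for each paired link $j$ define
\[
\psi_j=\begin{cases}
1&\text{if $j$ is settled in }X_j,\\
0&\text{if $j$ is settled outside }X_j,\\
g(r_j)&\text{if $j$ is unsettled}.
\end{cases}
\]
Then $\psi_j\in[0,1]$.
Since $g$ is decreasing, steps of the schedule do not decrease $\psi_j$.
Just before a placement of $j$, we have $\psi_j=g(r)$.
Both $1$ and $g(r-cn)$ are at least $g(r)/\rho$.
By $(*)$, the expected value of $\psi_j$ after the placement is at least $g(r)$.

Now consider
\[
\Psi=\prod_{(j,j')}\left(1-\frac{\psi_j\psi_{j'}}2\right),
\]
where the product is over the pairs.
It is affine and non-increasing in each $\psi_j$, and a placement changes at most one of them.
So $\Psi$ is a supermartingale from $\sigma$ on.
By~\eqref{eq:r}, every $\psi_j$ is at least $g(2Kn)=p$ at $\sigma$.
Hence at $\sigma$ we have $\Psi\le(1-p^2/2)^{\delta n/6}\le e^{-p^2\delta n/12}$.
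At the end, $\Psi=2^{-k}$, where $k$ is the number of split pairs.
Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
There are at most $(ed/\gamma)^{\gamma n}(2/\varepsilon)^2$ witnesses.
By Lemma~\ref{lem:split} and~\eqref{eq:gamma}, with probability $1-O(e^{-p^2\delta n/24})$ every rich witness has at least $\gamma n$ split pairs.
Assume this event, the event of Proposition~\ref{prop:small} for $Z=\emptyset$, and the event of Lemma~\ref{lem:cycles} for $\beta=\delta/4$.
Together they have the required probability.

Suppose that a cut $(S,V\setminus S)$ of $G$ has more than $\varepsilon n$ nodes on each side and fewer than $\gamma n$ edges.
Let $F$ be the set of its edges that belong to $H$.
Each component of $H-F$ lies on one side of the cut.

We first find a witness.
Suppose that every component inside $S$ has at most $\varepsilon n/2$ nodes.
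Then some union $X$ of them satisfies $\varepsilon n/2<|X|\le\varepsilon n$.
By Proposition~\ref{prop:small}, more than $\alpha_0\varepsilon n/2$ links of $G$ leave $X$.
All of them lie in $F\cup\Lambda$, which contradicts~\eqref{eq:FL}.
So $S$ contains a component $A$ with more than $\varepsilon n/2$ nodes.
Likewise $V\setminus S$ contains such a component $B$, and $(F,A,B)$ is a witness.

We next show that it is rich.
Consider a component of $H-F$ that owns exactly one late link and no link of $F$.
Since $d\ge2$, each of its nodes owns a link of $H-F$, and that link points into the same component.
So the component contains a directed cycle.
Hence at most $|F|+\beta n\le\delta n/2$ components own exactly one late link.
At least $\delta n/2$ late links are therefore owned by components that own two or more.
A component with $k\ge2$ late links gives $\lfloor k/2\rfloor\ge k/3$ pairs, so there are at least $\delta n/6$ pairs.

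It follows that at least $\gamma n$ pairs are split.
The owners of the two links of a split pair lie on the same side of the cut, while their targets lie on opposite sides.
So each split pair contains an edge of the cut.
The pairs are disjoint, so the cut has at least $\gamma n$ edges, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Assume the events of Propositions~\ref{prop:small} and~\ref{prop:large}, and let $S\subseteq V\setminus Z$ satisfy $|S|\le|V\setminus Z|/2$.
If $|S|\le\varepsilon n$, then at least $\alpha_0|S|$ edges leave $S$ in $G-Z$.
Otherwise, both $S$ and $V\setminus S$ have more than $\varepsilon n$ nodes.
The number of edges leaving $S$ in $G-Z$ is then at least
\[
\gamma n-(d+\Delta)|Z|\ge\gamma n/2\ge\gamma|S|.
\]
The theorem follows with $\alpha=\min\{\alpha_0,\gamma\}$. \qed

\section{Analysis of the Three Rules}\label{sec:rules}

\subsection{Fairness}

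\begin{lemma}\label{lem:fair}
With a manager of bias $b$, both $\Inst$ and $\Round$ are $\kappa$-fair for $\kappa=2(d+1)b^2$.
Whenever at least $2d(d+1)$ nodes are present, each request succeeds with probability at least $p_0=1/(2(d+1)b)$, given the past.
\end{lemma}

\begin{proof}
Let $m\ge2d(d+1)$, and fix any claims.
Let $R$ be obtained from the set of nodes with load less than $\Delta$ by deleting the requester and at most $d-1$ other nodes.
Lemma~\ref{lem:balance}, applied to the set of all present nodes, gives $|R|\ge m/(d+1)-d\ge m/(2(d+1))$.
So any distribution $\nu$ of the manager has $\nu(R)\ge p_0$.
The conditional distribution $\nu(\cdot\mid R)$ gives each node of $R$ a probability between $1/(bm)$ and $b/(p_0m)=\kappa/m$.
It is therefore $\kappa$-fair.

For $\Inst$, take no claims and let $R$ be the set of eligible nodes.
Given the failed queries and the fact that the next one succeeds, the target has law $\nu(\cdot\mid R)$.

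For $\Round$, we expose a round as follows.
First reveal the set $I$ of accepted links.
Then place the links of $I$ one at a time in a fixed order, and finally reveal the rejected requests.
Fix a link $j$, and condition on the requests of all other links in the round.
Let $R$ be the set of nodes, other than the owner of $j$, whose in-degree before the round plus number of other requests is less than $\Delta$.
Then $j$ is accepted exactly when its request lies in $R$.
In that case $I\setminus\{j\}$ is the set that would be accepted if $j$ sent no request, so it does not depend on which node of $R$ was requested.
Hence, given the other requests and a set $I$ containing $j$, the target of $j$ has law $\nu(\cdot\mid R)$.
Regard the requests of the other links that are still pending when $j$ is placed as claims.
Then $R$ has the form above, and this law is fair.
The history at the placement of $j$ is determined by the past, by $I$ and by the other requests.
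So the law of the target given the history is a mixture of fair distributions.
\end{proof}

\subsection{$\Inst$: Proof of Theorem~\ref{thm:poisson}}

We use the following lemma, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:regular}
Consider Poisson churn with $\E L^{q+1}<\infty$, where $q>1$.
There are constants $K$ and $x_0$, and a sequence $\xi_N\to0$, such that for every $T\ge x_0$ the following holds with probability at least
\[
1-x_0N\Pr[L>T-x_0]-\xi_N.
\]
The interval $[T,T+1]$ contains $O(N)$ steps, and for every $x\in[T,T+1]$ the last step $t$ up to time $x$ is $(K,q)$-regular with $N/2\le|V_t|\le2N$.
If all moments of $L$ are finite, then $\xi_N=O(N^{-k})$ for every $k$.
\end{lemma}

We may assume $\eta\le1$, and we take $q=1+\eta\le d$.
For $T\ge\sqrt N$, Markov's inequality gives $N\Pr[L>T-x_0]=O(N^{-\eta/2})$.
So the last step up to time $T$ is regular with probability $1-o(1)$.
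The rule $\Inst$ is simple, is fair by Lemma~\ref{lem:fair}, and leaves no link pending in a large network.
Condition on the schedule and apply Theorem~\ref{thm:main} with $\zeta=0$ and $Z=\emptyset$.

For exponential lifetimes, take $q=d$.
If $T\ge C\log N$ with $C$ large, the step is irregular with probability $O(N^{-d^2})$.
Theorem~\ref{thm:main} then gives the exponent $(d-1)(d+1)$. \qed

\subsection{$\Round$: Proof of Theorem~\ref{thm:round}}

Let $P$ be the number of links pending in $G_t$.
For the analysis, place these links by $\Inst$ to obtain a graph $G$.
The extended rule is fair.
By Theorem~\ref{thm:main}, $G$ is an $\alpha_1$-expander with probability $1-O(n^{-2(q-1)})$, for a constant $\alpha_1>0$.

Let $k=\lceil C_1\log n\rceil$ for a large constant $C_1$.
The last $k$ rounds take place within the last $(k+1)h$ steps.
These steps come after $t_0$, because $t-t_0\ge n-1$.
By Lemma~\ref{lem:fair}, the probability that some link of a node of $V_t$ is rejected in all $k$ rounds is at most $dn(1-p_0)^k\le n^{-2(q-1)}$.
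If there is no such link, then every link pending in $G_t$ became pending in the last $(k+1)h$ steps.
Hence $P\le\Delta(k+1)h=O(h\log n)=o(n)$.

On these events, every set $S$ with $|S|\le n/2$ has at least $\alpha_1|S|-P$ edges to its complement in $G_t$.
This proves~(i) with $\alpha=\alpha_1/2$.

For~(ii) we use the standard pruning argument (see~\cite{BBCES}).
Let $X$ be a largest set with $|X|\le n/2$ that has at most $\alpha|X|$ edges to its complement in $G_t$; it may be empty.
Then $|X|\le P/\alpha$.
Suppose that a set $S$ with at most half of the nodes of $G_t-X$ has fewer than $\alpha|S|$ edges to the rest of $G_t-X$.
Then at most $\alpha|X\cup S|$ edges leave $X\cup S$.
By the choice of $X$ we get $|X\cup S|>n/2$, and so $|S|\ge n/3$.
But then $S$ has at least $2\alpha|S|-P-(d+\Delta)|X|\ge\alpha|S|$ edges to the rest of $G_t-X$, a contradiction. \qed

\subsection{$\Walk$: Proof of Theorem~\ref{thm:walk}}

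We may assume that $n$ is large.
Let $\alpha$ be given by Theorem~\ref{thm:main} for $\kappa=8(d+1)$ and $\zeta=0$.
Let $Z_t$ contain the node that departs at step $t+1$, or be empty if that step is an arrival.
During step $t+1$ the walks run on $G_t-Z_t$.

Suppose that this graph is an $\alpha$-expander on $m'$ nodes.
The transition matrix $Q$ of the walk is symmetric, has holding probabilities at least $1/2$, and has conductance $\Phi\ge\alpha/(2(d+\Delta))$.
Its eigenvalues are nonnegative, and the second largest is at most $1-\Phi^2/2$ by the inequality of Sinclair and Jerrum~\cite{SJ}.
Hence for $\ell\ge8(d+\Delta)^2\alpha^{-2}\ln(2\bar n)$ and all nodes $x,y$,
\[
\left|Q^\ell(x,y)-\frac1{m'}\right|\le e^{-\ell\Phi^2/2}\le\frac1{2m'}.
\]
The graph $G_t-Z_t$ contains every present node except a newcomer, and a newcomer is the only requester in its step.
Thus $m'\in\{m-1,m\}$, and the walks act as a manager of bias $2$ from any starting node.

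Define a modified process which, at each step $t+1>t_1$, uses walks if $G_t-Z_t$ is an $\alpha$-expander and uses the uniform manager otherwise.
This process is always an instance of $\Inst$ with bias $2$.
So it is simple and $8(d+1)$-fair.
Apply Theorem~\ref{thm:main} to it at each $t\in[t_1,t_2]$, with $Z=\emptyset$ and with $Z=Z_t$.
Each application fails with probability $O(n^{-(q-1)d})$.
If none fails, the modified process coincides with the true one through step $t_2$, and all the graphs $G_t$ are $\alpha$-expanders.

For exponential lifetimes, take $q=d$ and apply Lemma~\ref{lem:regular} to each of $\lceil H\rceil$ unit intervals.
Except with probability $O(HN^{-d^2})$, there are $O(HN)$ steps, all regular and with between $N/2$ and $2N$ nodes.
The first part of the theorem then gives the second. \qed

\medskip
By Lemma~\ref{lem:fair}, while the graphs $G_t-Z_t$ are expanders, each placement uses at most $4(d+1)$ walks in expectation.
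An arrival or departure then costs $O(\ell)$ messages in expectation.

\section{Upper Bounds on Expansion}\label{sec:nec}

\begin{proof}[Proof of Theorem~\ref{thm:nec}(i)]
The graph has $n=|V_t|$ nodes, at most $n$ edges, and maximum degree at most $\Delta+1$.
If it is connected, it is a spanning tree with at most one more edge.
Some tree edge splits the tree into two parts with at least $(n-1)/(\Delta+1)$ nodes each.
This cut has at most two edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}(ii)]
First $n-d-1$ \emph{ordinary} nodes arrive, and then a set $\Pi$ of $d+1$ nodes that never depart.
Next, the oldest ordinary node departs and a new ordinary node arrives, repeatedly.
A \emph{generation} consists of $n-d-1$ such replacements.
Let $t$ be the end of generation $2n+1$.
Ordinary nodes have age at most $1$ and the nodes of $\Pi$ have age at most $2n+1$, so $t$ is $(4d+6,1)$-regular.

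An \emph{intrusion} is the placement of a link of an ordinary node on a node of $\Pi$.
A generation has at most $(d+\Delta)n$ placements, and each is an intrusion with conditional probability $O(1/n)$.
So, given any past, the next two generations have no intrusion with probability at least a constant $c_0>0$.
After a generation without intrusions, no link of an ordinary node points to $\Pi$.
Until the next intrusion, each node of $\Pi$ then has in-degree at most $d$ and is not full.

Let $k$ be the number of links with both ends in $\Pi$.
It never decreases.
Consider a block of two generations that starts with $k<d(d+1)$.
If $k$ does not increase in the first generation, then some link of $\Pi$ points to an ordinary node when the second begins, and is placed again during the second.
Consider the first placement of a link of $\Pi$ in the second generation.
If the block has had no intrusion so far, then some node of $\Pi$ is eligible, and it is chosen with probability at least $1/n$.
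Therefore $k$ increases during the block with conditional probability at least $c_0/n$.

After $n$ blocks, we have $k=d(d+1)$ with probability at least $\Pr[\mathrm{Bin}(n,c_0/n)\ge d(d+1)]$, which is bounded away from $0$.
With conditional probability at least $c_0$, the last generation has no intrusion.
In that case $\Pi$ is a component of $G_t$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We showed that requesting random links and refusing them when full is enough to keep a bounded-degree expander under churn.
Two links and one spare slot per node suffice, and neither uniform samples nor periodic rewiring are needed.
Beyond a stable network size, all that is required of the oblivious churn is that very old nodes are rare.

Three questions remain.
Our expansion constant is far too small to be of practical use, and its true value is unknown.
Theorem~\ref{thm:poisson} does not cover lifetimes with infinite variance, and Theorem~\ref{thm:nec} does not decide that case, since its schedule is not Poisson.
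Finally, we do not treat networks whose size changes by more than a constant factor during the life of a node.

\begin{thebibliography}{99}\small

\bibitem{AKS} M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi. Largest random component of a $k$-cube. \emph{Combinatorica}, 2, 1982.

\bibitem{ABS} N.~Alon, I.~Benjamini, and A.~Stacey. Percolation on finite graphs and isoperimetric inequalities. \emph{Annals of Probability}, 32, 2004.

\bibitem{ACNSZ} F.~Angileri, A.~Clementi, E.~Natale, M.~Salvi, and I.~Ziccardi. Threshold-driven streaming graph: Expansion and rumor spreading. arXiv:2507.23533, 2025.

\bibitem{APRRU} J.~Augustine, G.~Pandurangan, P.~Robinson, S.~Roche, and E.~Upfal. Enabling robust and efficient distributed computation in dynamic peer-to-peer networks. In \emph{FOCS}, 2015.

\bibitem{BBCES} A.~Bagchi, A.~Bhargava, A.~Chaudhary, D.~Eppstein, and C.~Scheideler. The effect of faults on network expansion. \emph{Theory of Computing Systems}, 39, 2006.

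\bibitem{BCNPT} L.~Becchetti, A.~Clementi, E.~Natale, F.~Pasquale, and L.~Trevisan. Finding a bounded-degree expander inside a dense one. In \emph{SODA}, 2020.

\bibitem{BCPTZ} L.~Becchetti, A.~Clementi, F.~Pasquale, L.~Trevisan, and I.~Ziccardi. Expansion and flooding in dynamic random networks with node churn. \emph{Random Structures \& Algorithms}, 63, 2023. arXiv:2007.14681.

\bibitem{CKR} C.~Cooper, R.~Klasing, and T.~Radzik. A randomized algorithm for the joining protocol in dynamic distributed networks. \emph{Theoretical Computer Science}, 406, 2008.

\bibitem{Cru} A.~Cruciani. Maintaining a bounded degree expander in dynamic peer-to-peer networks. arXiv:2506.17757, 2025.

\bibitem{Hosts} Extracting bounded-degree expanders from dense irregular hosts with near-uniform sampling. arXiv:2612.10999, 2026.

\bibitem{FF} T.~Fenner and A.~Frieze. On the connectivity of random $m$-orientable graphs and digraphs. \emph{Combinatorica}, 2, 1982.

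\bibitem{GP} A.~Gupta and G.~Pandurangan. Fully-distributed construction of Byzantine-resilient dynamic peer-to-peer networks. arXiv:2506.04368, 2025.

\bibitem{LS} C.~Law and K.-Y.~Siu. Distributed construction of random expander networks. In \emph{INFOCOM}, 2003.

\bibitem{PRU} G.~Pandurangan, P.~Raghavan, and E.~Upfal. Building low-diameter peer-to-peer networks. \emph{IEEE Journal on Selected Areas in Communications}, 21, 2003.

\bibitem{DEX} G.~Pandurangan, P.~Robinson, and A.~Trehan. DEX: Self-healing expanders. \emph{Distributed Computing}, 29, 2016.

\bibitem{SJ} A.~Sinclair and M.~Jerrum. Approximate counting, uniform generation and rapidly mixing Markov chains. \emph{Information and Computation}, 82, 1989.

\bibitem{SR} D.~Stutzbach and R.~Rejaie. Understanding churn in peer-to-peer networks. In \emph{IMC}, 2006.

\end{thebibliography}

\appendix
\section{Regularity of Poisson Churn}\label{app}

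\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Choose $x_0$ with $\int_0^{x_0}\Pr[L>y]\,dy\ge3/4$.
The pairs (arrival time, lifetime) form a Poisson process.
So the number of nodes present at a time $x\ge x_0$ is Poisson with mean in $[3N/4,N]$, and the departures form a Poisson process of intensity at most $N$.
Almost surely no two steps coincide.

\emph{Old nodes.}
Let $T_0=\max\{x_0,T-N\}$.
The expected number of nodes that arrive before $T_0$ and are present at time $T$ is at most
\[
x_0N\Pr[L>T-x_0]+N\int_N^\infty\Pr[L>y]\,dy.
\]
The second term is at most $N^{1-q}\,\E L^{q+1}$, and it is $O(N^{-k})$ for every $k$ if all moments are finite.
Assume from now on that there is no such node.

\emph{Sizes.}
Divide $[T_0,T+1]$ into $O(N)$ intervals of equal length between $1/200$ and $1/100$.
By Poisson tail bounds, the following holds with probability $1-e^{-\Omega(N)}$.
Each interval has at most $N/16$ arrivals and at most $N/16$ departures, and the size at each endpoint lies in $[5N/8,3N/2]$.
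Then the size lies in $[N/2,2N]$ throughout, which gives (R1) for $K\ge4$.
Also $[T,T+1]$ contains $O(N)$ steps.

\emph{Ages.}
On these events, a node that has been present for time $y$ at a moment of $[T,T+1]$ has seen at most $(200y+2)N/16$ departures.
Its age therefore satisfies $1+a(u)\le25(1+y)$.
Let $\Sigma=\sum_u(1+y_u)^q$, where $u$ ranges over the nodes present at some time in $[T,T+1]$, and $y_u$ is $T+1$ minus the arrival time of $u$.
The values $y_u$ form a Poisson process on $(0,\infty)$ with intensity at most $N\Pr[L>y-1]$.
Hence $\Sigma$ is stochastically dominated by a sum of $N$ independent copies of a compound Poisson variable with mean
\[
c_q=\int_0^\infty(1+y)^q\Pr[L>y-1]\,dy<\infty.
\]
By the law of large numbers, $\Sigma\le2c_qN$ with probability $1-o(1)$, uniformly in $T$.
If all moments of $L$ are finite, so are those of the compound Poisson variable.
The $2k$-th central moment of the sum is then $O(N^k)$, and the failure probability is $O(N^{-k})$.

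Finally, at each step $t$ under consideration,
\[
\sum_{u\in V_t}(1+a(u))^q\le25^q\,\Sigma\le4\cdot25^qc_q\,|V_t|,
\]
which is (R2).
\end{proof}

\end{document}
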